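\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}[Lemma]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title[Higher K\"ulshammer ideals]{Higher K\"ulshammer ideals as fine
invariants\\ of derived and stable categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a finite dimensional algebra over a perfect field of
characteristic $p$. For symmetric $A$, Zimmermann extended K\"ulshammer's
map $\kappa_n$ to higher Hochschild homology and proved its derived
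invariance, but found no such extension of the $p$-power map or of its
adjoint $\zeta_n$. We construct these two maps in all degrees, for every $A$.
For symmetric $A$ we obtain a descending chain of graded ideals of $HH^*(A)$
whose degree $0$ parts are K\"ulshammer's ideals. The construction is
invariant under derived equivalences and, in positive degrees, under stable
and singular equivalences of Morita type. In every positive characteristic it
separates symmetric algebras which agree in the classical K\"ulshammer maps,
in Zimmermann's higher maps, and in the Batalin--Vilkovisky algebra $HH^*$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a perfect field of characteristic $p>0$ and let $A$ be a finite
dimensional $k$-algebra. Much of the Hochschild theory of $A$ depends only on
the derived category $D^b(A)$. This holds for the cohomology ring (Rickard
\cite{Ri}), for Hochschild and cyclic homology (Keller \cite{Ke}), and for the
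cap product together with Connes' operator (Armenta and Keller \cite{AK}).
In characteristic $p$ there is in addition the map $a\mapsto a^q$ on
$HH_0(A)=A/[A,A]$, where $q=p^n$. For symmetric $A$, K\"ulshammer \cite{Ku}
introduced the maps $\zeta_n$ on the centre and $\kappa_n$ on $HH_0(A)$ given
by
$$(z,a^q)=(\zeta_n(z),a)^q,\qquad (z^q,a)=(z,\kappa_n(a))^q .$$
The images of the $\zeta_n$ are the K\"ulshammer ideals. They are derived
invariants \cite{Z1}, and they have a version for non-symmetric algebras
\cite{BHZ}.

Adem asked whether these ideals extend to a derived invariant in higher
Hochschild cohomology. In response, Zimmermann \cite{Z2} defined maps
$\kappa_n^{(m)}:HH_{qm}(A)\to HH_m(A)$ for symmetric $A$, adjoint to the
$q$-th cup power, and his main theorem is their derived invariance. An
extension of $\zeta_n$ seemed out of reach there, since it requires a power
map on $HH_m(A)$; see also the survey \cite{Z4}. K\"onig, Liu and Zhou
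\cite{KLZ} then treated stable equivalences of Morita type by means of transfer
maps. The behaviour of further Hochschild operations under such equivalences
is settled in \cite{BR,Pan}. A variant of $\kappa_n^{(m)}$ for non-symmetric
algebras was proposed in \cite{Z3} (but see Remark~\ref{hat}). Volkov and
Zvonareva \cite{VZ} gave an answer to Adem's question of a different kind.
They define K\"ulshammer ideals in the graded centre of
$K^b(\operatorname{proj}A)$ and take inverse images in $HH^*(A)$. None of
these papers provides a power map on $HH_m(A)$ for $m>0$.

We construct such a map. One would like it to take values in $HH_{qm}(A)$, but
for every $m,n\geq1$ this is incompatible with the cap product
(Proposition~\ref{nogo}). The target has to be changed, and we replace it by a
finite dimensional space $HH^{(n)}_m(A)$ built from cyclic tensor powers of
bimodules. For every $A$ there are maps
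$$HH_m(A)\stackrel{\mu_n}{\lra}HH_m^{(n)}(A)
\stackrel{\iota_n}{\longleftarrow}HH_{qm}(A).$$
In degree $0$, the map $\iota_n$ is an isomorphism and $\mu_n$ is the $q$-th
power. The kernel of $\mu_n$ is an $HH^*(A)$-submodule of $HH_*(A)$, and the
adjoint of $\mu_n$ is the higher $\zeta_n$. If $A$ is symmetric, the images of
the $\zeta_n$ form a chain of graded ideals
$$HH^*(A)=K_0^*(A)\supseteq K_1^*(A)\supseteq K_2^*(A)\supseteq\cdots,$$
and $\kappa_n^{(m)}$ factors through $\iota_n$ (Theorem~\ref{construction}).

Our main result, Theorem~\ref{invariance}, is that the spaces $HH^{(n)}_m$ and
all these maps are preserved by derived equivalences of standard type between
arbitrary finite dimensional algebras. The theorem of \cite{Z2} is the part of
this statement which concerns the image of $\iota_n$ for symmetric algebras.
In positive degrees $\mu_n$, $\iota_n$ and $\zeta_n$ are also preserved by
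stable equivalences of Morita type and by singular equivalences of Morita type
with level. The improvement is strict. For each $p$ we give two symmetric
algebras whose Batalin--Vilkovisky algebras $HH^*$ are isomorphic, compatibly
with K\"ulshammer's $\zeta_n$ and with all the $\kappa_n^{(m)}$, but for which
some $K_n^m$ have different dimensions (Theorem~\ref{finer}).

Several ingredients come from elsewhere. Describing derived functors by
natural transformations out of $\Ext$ goes back to Hilton and Rees \cite{HR}.
Cyclic tensor powers as coefficients for Hochschild homology occur in
Kaledin's trace theories \cite{Ka}, and they underlie the Witt vectors with
coefficients of \cite{DKNP}. A Frobenius-twisted action of Hochschild
cohomology on equivariant Hochschild homology is studied in \cite{Re}. Our
transfer maps extend those of Bouc \cite{Bo} and Keller \cite{Ke}. The
examples are coverings of quantum complete intersections, and their
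computation is modelled on \cite{BE,Op}.

Section~\ref{revisited} presents Hochschild homology in the form we need and
introduces cyclic powers. Section~\ref{zeta} defines the new maps and computes
first examples. Transfer and invariance are treated in Section~\ref{transfer}.
Section~\ref{examples} compares the new ideals with the earlier invariants.

\section{Hochschild homology and cyclic tensor powers revisited}
\label{revisited}

Throughout, $k$ is perfect of characteristic $p>0$, $q=p^n$ with $n\geq0$, and
$(-)^*$ is the $k$-dual. Algebras and bimodules are finite dimensional, apart
from tensor algebras and the auxiliary coefficients used in
Section~\ref{examples}.

\subsection{Homology classes as natural transformations}

For an $A$-bimodule $M$ put $M_\natural=M/[A,M]$. Fix a projective bimodule
resolution $P\to A$. Let $\Omega^m$ be the cokernel of $P_{m+1}\to P_m$ and
let $\partial:\Omega^m\to P_{m-1}$ be the induced map, with $P_{-1}=0$. Since
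$(-)_\natural$ is right exact,
\begin{equation}\label{syzygy}
\begin{split}
HH^m(A,M)&=\Hom_{A^e}(\Omega^m,M)/\partial^*\Hom_{A^e}(P_{m-1},M),\\
HH_m(A)&=\ker\big(\partial_\natural:\Omega^m_\natural\to(P_{m-1})_\natural\big).
\end{split}
\end{equation}
For $f\in HH^m(A,M)$ and $x\in HH_m(A)$ put
$\ev{f,x}=f_\natural(x)\in M_\natural$. This evaluation does not depend on
$P$. Let $\omega_m\in HH^m(A,\Omega^m)$ be the class of the identity. Every
$f\in HH^m(A,M)$ is the image of $\omega_m$ under a bimodule map
$\Omega^m\to M$.

\begin{Lemma}\label{yoneda}
The map $x\mapsto\ev{-,x}$ is a bijection from $HH_m(A)$ to the space of
natural transformations $HH^m(A,-)\to(-)_\natural$.
\end{Lemma}

\begin{proof}
A natural transformation with value $x\in\Omega^m_\natural$ at $\omega_m$ must
send $f$ to $f_\natural(x)$. By (\ref{syzygy}) this rule is well defined if
and only if $\partial_\natural(x)=0$.
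\end{proof}

For $g\in HH^r(A)$ and $x\in HH_m(A)$ we normalise the sign of the cap product
by $\ev{f,g\cap x}=\ev{f\circ g,x}$, where $f\in HH^{m-r}(A,M)$ and $\circ$ is
the Yoneda product. Evaluation identifies $HH^m(A,A^*)$ with $HH_m(A)^*$. If
$A$ is symmetric, with symmetrising form $s:A_\natural\to k$, then $A\simeq A^*$
and $(f,x):=s\ev{f,x}$ is the non-degenerate pairing of $HH^m(A)$ with
$HH_m(A)$ used in \cite{Z2}.

The cup product of $f\in HH^a(A,M)$ and $f'\in HH^b(A,M')$ is the class in
$HH^{a+b}(A,M\otimes_AM')$ of the cocycle $f\otimes f'$ on the projective
resolution $P\otimes_AP$ of $A$.

\begin{Lemma}\label{flip}
For $x\in HH_{a+b}(A)$, the flip
$(M\otimes_AM')_\natural\to(M'\otimes_AM)_\natural$ sends $\ev{f\cup f',x}$ to
$(-1)^{ab}\ev{f'\cup f,x}$.
\end{Lemma}

\begin{proof}
It suffices to show that the graded flip of $(P\otimes_AP)_\natural$ induces
the identity on homology. Let $\epsilon:P\to A$ be the augmentation. The maps
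$\epsilon\otimes1$ and $1\otimes\epsilon$ from $P\otimes_AP$ to $P$ lift the
identity of $A$. Hence they induce the same isomorphism
$H_*((P\otimes_AP)_\natural)\to H_*(P_\natural)$. The flip exchanges them.
\end{proof}

\subsection{Cyclic powers}

Let $S=T_A(M)$ be the tensor algebra of $M$ over $A$, and denote by $C_i(M)$
the degree $i$ component of $S/[S,S]$. For $i\geq1$ this is the quotient of
$(M^{\otimes_Ai})_\natural$ by the cyclic permutations of the factors. In
particular $C_1(M)=M_\natural$, and multiplication identifies $C_i(A)$ with
$A_\natural$.

By a classical observation of Brauer (see \cite{Ku}), for every $k$-algebra $S$
the map $y\mapsto y^p$ induces an additive endomorphism of $S/[S,S]$. We
therefore have additive maps
$$C_i(M)\lra C_{pi}(M),\qquad y\mapsto y^p,$$
which are natural in $M$.

\section{The power map and the K\"ulshammer-$\zeta$ in higher degrees}
\label{zeta}

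In degree $0$ one has $z^qa^q=(za)^q$ for central $z$. This identity is the
reason why the image of $\zeta_n$ is an ideal. It has no literal analogue in
higher degrees.

\begin{Prop}\label{nogo}
Let $m,n\geq1$. There is a symmetric algebra $A$ for which no map
$\mu:HH_m(A)\to HH_{qm}(A)$ satisfies $\ev{f^q,\mu(x)}=\ev{f,x}^q$ for all
$f\in HH^m(A)$ and $x\in HH_m(A)$.
\end{Prop}

\begin{proof}
Let $G=(\Z/p^2)^m$ and $A=kG$. Then $H^*(G,k)$ is a subring of $HH^*(A)$ and
$H_*(G,k)$ is a summand of $HH_*(A)$. On these subspaces evaluation is the
Kronecker pairing, with values in $k\cdot1$. The product $f$ of a basis of
$H^1(G,k)$ is non-zero and has square zero, also for $p=2$. Choose $x$ with
$\ev{f,x}=1$. The required identity then reads $0=1$.
\end{proof}

Lemma~\ref{yoneda} suggests a better target.

\begin{Def}
Let $HH_m^{(n)}(A)$ be the vector space of natural transformations
$$\alpha:HH^m(A,-)\lra C_q(-)$$
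of functors on $A$-bimodules whose components are additive. For
$g\in HH^r(A)$, $x\in HH_m(A)$ and $y\in HH_{qm}(A)$ define
$g\cap\alpha\in HH_{m-r}^{(n)}(A)$ and $\mu_n(x),\iota_n(y)\in HH^{(n)}_m(A)$ by
$$(g\cap\alpha)(f)=\alpha(f\circ g),\qquad \mu_n(x)(f)=\ev{f,x}^q,\qquad
\iota_n(y)(f)=\ev{f^{\cup q},y}.$$
In the last formula we take the image in $C_q(M)$ of an element of
$(M^{\otimes_Aq})_\natural$. We set $g\cap\alpha=0$ if $r>m$. Finally, put
$$T_{n,m}(A)=\ker\big(\mu_n:HH_m(A)\to HH_m^{(n)}(A)\big),$$
and let $K_n^m(A)\subseteq HH^m(A,A^*)$ be the annihilator of $T_{n,m}(A)$.
\end{Def}

The transformations $g\cap\alpha$ and $\mu_n(x)$ are clearly additive. To see
that $\iota_n(y)$ is additive, expand $(f+f')^{\cup q}$ as a sum of words in $f$
and $f'$. By Lemma~\ref{flip}, rotating a word does not change the image in
$C_q(M)$ of its value on $y$, because the sign $(-1)^{(q-1)m^2}$ equals $1$ in
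$k$. Every non-constant word has an orbit of length divisible by $p$, so only
$f^{\cup q}$ and $f'^{\cup q}$ contribute.

Naturality with respect to scalar endomorphisms of $M$ shows that every
$\alpha\in HH_m^{(n)}(A)$ satisfies $\alpha(\lambda f)=\lambda^q\alpha(f)$ for
$\lambda\in k$.

\begin{Theorem}\label{construction}
Let $A$ be a finite dimensional $k$-algebra.
\begin{enumerate}
\item $HH_*^{(n)}(A)$ is a graded module over the ring $HH^*(A)$, with finite
dimensional components, and $HH_*^{(0)}(A)=HH_*(A)$. The map $\mu_n$ is
$q$-semilinear and satisfies $\mu_n(g\cap x)=g\cap\mu_n(x)$.
\item The spaces $0=T_{0,*}(A)\subseteq T_{1,*}(A)\subseteq\cdots$ are
$HH^*(A)$-submodules of $HH_*(A)$, and
$$T_{n,m}(A)=\{x\in HH_m(A)\subseteq\Omega^m_\natural\;|\;x^q=0
\mbox{ in }C_q(\Omega^m)\}.$$
\item There is a unique map $\zeta_n:HH_m^{(n)}(A)^*\to HH^m(A,A^*)$ with
$$\varphi(\mu_n(x))=\big(\zeta_n(\varphi)(x)\big)^q$$
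for all $\varphi$ and $x$. It commutes with the action of $HH^*(A)$, and its
image is $K_n^m(A)$. If $A$ is symmetric, the $K_n^*(A)$ form a descending
chain of graded ideals of $HH^*(A)$.
\item If $A$ is symmetric, there is a unique map
$\kappa_n:HH_m^{(n)}(A)\to HH_m(A)$ with
$s(\alpha(f))=(f,\kappa_n(\alpha))^q$ for all $f\in HH^m(A)$. It satisfies
$$\kappa_n\circ\iota_n=\kappa_n^{(m)},\qquad
\kappa_n(\mu_n(x))=\zeta_n(1)\cap x .$$
\item For $m=0$ the map $\iota_n$ is an isomorphism. Under it,
$\mu_n(a)=a^q$ and $z\cap a=z^qa$. For symmetric $A$ the maps $\zeta_n$,
$\kappa_n$ and the ideals $K_n^0(A)$ are those of K\"ulshammer.
\end{enumerate}
\end{Theorem}

\begin{proof}
A transformation $\alpha$ is determined by $\alpha(\omega_m)\in C_q(\Omega^m)$.
This gives finite dimensionality and the formula in (2). The module axioms
follow from the additivity of $\alpha$ and the associativity of the Yoneda
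product, and the case $n=0$ is Lemma~\ref{yoneda}. Both $\mu_n(g\cap x)$ and
$g\cap\mu_n(x)$ send $f$ to $\ev{f\circ g,x}^q$. Since
$\ev{f,x}^{pq}=(\ev{f,x}^q)^p$, the kernels increase with $n$. This proves (1)
and (2).

As $k$ is perfect, $x\mapsto\varphi(\mu_n(x))^{1/q}$ is a linear form, and we
call it $\zeta_n(\varphi)$. Up to a Frobenius twist, $\zeta_n$ is the transpose
of $\mu_n$. So (3) follows from (1) and (2).

For $m=0$ we have $\Omega^0=A$ and $\omega_0=1$. Hence $\alpha\mapsto\alpha(1)$
embeds $HH_0^{(n)}(A)$ in $C_q(A)=A_\natural$. Since $\iota_n(a)(z)=z^qa$ for
$z\in Z(A)$, this embedding is inverse to $\iota_n$. The rest of (5) follows by
comparing definitions.

For (4), the form $f\mapsto s(\alpha(f))^{1/q}$ on $HH^m(A)$ is linear, so it
is given by a unique class $\kappa_n(\alpha)$. The equation
$(f,\kappa_n\iota_n(y))^q=(f^q,y)$ is the definition of $\kappa_n^{(m)}(y)$ in
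\cite{Z2}. Finally,
$$(f,\kappa_n\mu_n(x))^q=s(\ev{f,x}^q)=(\zeta_n(1),\ev{f,x})^q
=(f,\zeta_n(1)\cap x)^q.\qedhere$$
\end{proof}

The formula in (2) reduces the computation of $T_{n,m}(A)$ to linear algebra.
We carry this out for the self-injective Nakayama algebra $\Gamma(e,N)$, where
$N\geq2$. It is generated by orthogonal idempotents $1_v$, $v\in\Z/e$, with sum
$1$, and an element $x$, subject to $1_vx=x1_{v+1}$ and $x^N=0$.

\begin{Lemma}\label{nakayama}
For $i\geq0$, the dimension of $T_{n,2i}(\Gamma(e,N))$ is the number of
integers $\rho$ with $N/q\leq\rho<N$ and $e\mid iN+\rho$.
\end{Lemma}

\begin{proof}
Write $\Gamma=\Gamma(e,N)$. Its standard resolution (see \cite{EH}) has terms
$$P_{2i}=\bigoplus_v\Gamma1_v\otimes1_{v+iN}\Gamma,\qquad
P_{2i+1}=\bigoplus_v\Gamma1_v\otimes1_{v+iN+1}\Gamma,$$
and its differentials are induced alternately by $x\otimes1-1\otimes x$ and by
$\sum_ax^a\otimes x^{N-1-a}$. Thus $\Omega^{2i}=\Gamma\eta$ is free as a left
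module, with $\eta x=x\eta$ and $1_v\eta=\eta1_{v+iN}$. Its tensor algebra is
the skew polynomial ring $\Gamma[\eta]$.

Let $u\geq1$. Modulo commutators, a monomial $1_vx^\rho\eta^u$ vanishes unless
$e\mid uiN+\rho$, and for $\rho\geq1$ its class is independent of $v$. If
$e\mid uiN+\rho$ and $\rho<N$, the sum over $v$ of the coefficients of these
monomials is a trace on $\Gamma[\eta]$. If $e\mid iN$, the coefficient of each
$1_v\eta^u$ is a trace as well. It follows that $\Omega^{2i}_\natural$ has a
basis consisting of the $z_\rho=1_0x^\rho\eta$ with $1\leq\rho<N$ and
$e\mid iN+\rho$, together with the $1_v\eta$ if $e\mid iN$. Their $q$-th powers
are $1_0x^{q\rho}\eta^q$ and $1_v\eta^q$. The same traces show that these are
linearly independent in $C_q(\Omega^{2i})$, once we omit those with
$q\rho\geq N$, which vanish. Finally, every $z_\rho$ lies in
$HH_{2i}(\Gamma)$, because $x^{\rho+N-1}=0$.
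\end{proof}

\begin{Rem}
The ideals $K_n^*(A)$ need not be generated in degree $0$. Let $p\geq5$,
$n\geq1$ and $A=k[x]/(x^p)$, and let $y\in HH_1(A)$ be the class of
$x\otimes x$. For $f\in HH^1(A)$ the element $\ev{f,y}=\pm xf(x)$ has $p$-th
power zero. So $y$ is orthogonal to $K_n^0(A)\cdot HH^1(A)$. Now let $x$ act on
$k^2$ by the matrix unit $E_{12}$. Then $x\mapsto E_{21}$ defines a derivation
$f:A\to M=\End_k(k^2)$, and $\ev{f,y}=\pm E_{11}$. Multiplication followed by
the trace is a linear form on $C_q(M)$ which does not vanish on $\ev{f,y}^q$.
So $y$ is not orthogonal to $K_n^1(A)$.
\end{Rem}

\begin{Rem}\label{hat}
For non-symmetric $A$, the map $\hat\kappa_n^{(m)}$ of \cite{Z3} is obtained by
mapping $HH_{qm}(A)$ to the homology of the trivial extension
${\mathbb T}A=A\oplus A^*$, applying $\kappa_n^{(m)}$, and projecting back. This
composite is zero for $n\geq1$, contrary to the computation for the dual
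numbers in \cite[Section 3]{Z3}. Indeed, give $A$ weight $0$ and $A^*$ weight
$1$. The symmetrising form of ${\mathbb T}A$ is supported in weight $1$. If $y$
has weight $0$ and $f$ has weight $w$, then $(f^q,y)=0$, as $qw\neq1$. Since
$f\mapsto f^q$ is additive, $\kappa_n^{(m)}(y)=0$. Lemma~\ref{nakayama} shows
that $\mu_n$ carries non-trivial information for non-symmetric algebras.
\end{Rem}

\section{Transfer and invariance}
\label{transfer}

\subsection{The transfer maps}

Call an $A$-$B$-bimodule $U$ \emph{admissible} if it is projective as a right
$B$-module. For such $U$,
$$F_U(M)=\Hom_B(U,U\otimes_BM)$$
is an exact functor from $B$-bimodules to $A$-bimodules. The left action on $U$
gives a unit map $A\to F_U(B)$. For $g\in HH^m(B,M)$, let
$g^U\in HH^m(A,F_U(M))$ be the composite of the unit with $F_U(g)$. This class
depends additively and naturally on $g$.

Put $S=T_B(M)$. The graded algebra $\End_S(U\otimes_BS)$ has components
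$F_U(M^{\otimes_Bi})$, so it receives a graded homomorphism from
$T_A(F_U(M))$. Composing with the Hattori--Stallings trace
$\End_S(U\otimes_BS)\to S/[S,S]$, we get natural linear maps
$$\Tr_U:C_i(F_U(M))\lra C_i(M).$$
They commute with $p$-th powers. To check this it suffices to consider matrices
over $S$. By additivity of the $p$-th power modulo commutators, one may even
assume that the matrix has just one non-zero entry, and that case is clear.

\begin{Def}
The transfer $\tr_U:HH_m^{(n)}(A)\to HH_m^{(n)}(B)$ is the linear map given by
$$\tr_U(\alpha)(g)=\Tr_U\big(\alpha(g^U)\big).$$
\end{Def}

If $U=B$, with $A$ acting through an algebra homomorphism, then $F_U$ is
restriction. For $n=0$ the transfer is then the map induced on Hochschild
homology by this homomorphism.

\begin{Prop}\label{rules}
Let $U$ be an admissible $A$-$B$-bimodule.
\begin{enumerate}
\item $\tr_U\circ\mu_n=\mu_n\circ\tr_U$ and
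$\tr_U\circ\iota_n=\iota_n\circ\tr_U$.
\item $\tr_A$ is the identity, and $\tr_{U\otimes_BV}=\tr_V\circ\tr_U$ for
every admissible $B$-$C$-bimodule $V$.
\item If $0\to U'\to U\to U''\to0$ is an exact sequence of admissible
bimodules, then $\tr_U=\tr_{U'}+\tr_{U''}$.
\item If $U$ is a projective bimodule, then $\tr_U=0$ in degrees $m\geq1$.
\item Let $f\in HH^r(A)$ and $f'\in HH^r(B)$, and put
$$\delta_U=f\otimes U-U\otimes f'\in\Ext^r_{A\otimes B^{op}}(U,U).$$
Suppose either that $\delta_U=0$, or that $r=0$, $m\geq1$ and $\delta_U$ factors
through a projective bimodule. Then
$\tr_U(f\cap\alpha)=f'\cap\tr_U(\alpha)$ for all $\alpha\in HH^{(n)}_m(A)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The first identity holds because $\Tr_U$ commutes with powers. For the
second, consider the composition maps
$F_U(M)\otimes_AF_U(M')\to F_U(M\otimes_BM')$. Let $Q\to B$ be a projective
resolution. The class $g^U$ is computed by any chain map $c:P\to F_U(Q)$ which
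lifts the unit. The composite
$$P\otimes_AP\stackrel{c\otimes c}{\lra}F_U(Q)\otimes_AF_U(Q)\lra
F_U(Q\otimes_BQ)$$
also lifts the unit. Therefore $(g\cup g')^U$ is the image of $g^U\cup g'^U$.
It follows that in $C_q(M)$
$$\Tr_U\ev{(g^U)^{\cup q},y}=\Tr_U\ev{(g^{\cup q})^U,y}
=\ev{g^{\cup q},\tr_U(y)},$$
where the middle trace is the one for the bimodule $M^{\otimes_Bq}$. This is
the second identity.

(2) The first assertion is clear. Since $U_B$ is finitely generated projective,
there is a canonical isomorphism $F_UF_V\simeq F_{U\otimes_BV}$, compatible
with the units. Hence $(g^V)^U=g^{U\otimes V}$. Write $U_B$ and $V_C$ as
summands of free modules. Then $\Tr_V\Tr_U$ and $\Tr_{U\otimes V}$ both add up
the diagonal entries of a matrix of matrices, so they agree.

(3) Let $F'(M)\subseteq F_U(M)$ be the subbimodule of maps which send $U'$ into
$U'\otimes_BM$. The sequence splits over $B$, so $F'$ is exact. The unit factors
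through $F'(B)$. Hence $g$ determines a class $\tilde g\in HH^m(A,F'(M))$. The
natural maps from $F'$ to $F_U$, $F_{U'}$ and $F_{U''}$ send $\tilde g$ to
$g^U$, $g^{U'}$ and $g^{U''}$. The trace of a block triangular matrix is the sum
of the traces of its diagonal blocks, so $\Tr_U=\Tr_{U'}+\Tr_{U''}$ on
$C_q(F'(M))$. Apply this equality to $\alpha(\tilde g)$ and use the naturality
of $\alpha$.

(4) The complex $P\otimes_AU$ is a projective bimodule resolution of $U$.
Adjunction gives
$$HH^m(A,F_U(M))\simeq\Ext^m_{A\otimes B^{op}}(U,U\otimes_BM),$$
and $g^U$ corresponds to $U\otimes g$. If $U$ is projective and $m\geq1$, then
$g^U=0$.

(5) Let $g\in HH^{m-r}(B,M)$. Under the same adjunction,
$g^U\circ f-(g\circ f')^U$ corresponds to $(U\otimes g)\circ\delta_U$. This
class vanishes under either hypothesis. Applying $\Tr_U\circ\alpha$ gives the
claim.
\end{proof}

\subsection{Derived, stable and singular equivalences}

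For a bounded complex $Z$ of admissible bimodules put
$\tr_Z=\sum_i(-1)^i\tr_{Z_i}$. If the homology of $Z$ is admissible, then so are
its cycles and boundaries, by induction starting from the lowest degree. In that
case Proposition~\ref{rules}(3) gives
\begin{equation}\label{euler}
\tr_Z=\sum_i(-1)^i\tr_{H_i(Z)}.
\end{equation}
Applied to mapping cones, this shows that quasi-isomorphisms do not change
$\tr_Z$.

Suppose $D^b(A)\simeq D^b(B)$. By Rickard \cite{Ri} there is an equivalence of
standard type $-\otimes_A^{\mathbb L}X$. Here $X$ is a complex of
$A$-$B$-bimodules, perfect on both sides, and there is a complex $Y$ with
$X\otimes^{\mathbb L}_BY\simeq A$ and $Y\otimes^{\mathbb L}_AX\simeq B$. The
equivalence induces a ring isomorphism $HH^*(A)\to HH^*(B)$, $f\mapsto f'$,
characterised by $f\otimes X=X\otimes f'$. Truncating a projective resolution
far enough to the left, we represent $X$ by a bounded complex
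\begin{equation}\label{truncated}
0\lra U\lra X_{l-1}\lra X_{l-2}\lra\cdots,
\end{equation}
in which $U=X_l$ is admissible and the other terms are projective bimodules. We
do the same for $Y$. Any two bounded admissible representatives of $X$ receive
quasi-isomorphisms from a third one of this form, so $\tr_X$ is well defined.

A \emph{singular equivalence of Morita type with level} $l\geq0$ \cite{Wa} is a
pair of bimodules ${}_AU_B$ and ${}_BV_A$, projective on each side, such that
$U\otimes_BV\simeq\Omega^l_A$ and $V\otimes_AU\simeq\Omega^l_B$ up to projective
bimodule summands. Stable equivalences of Morita type are of this form, with
$l=0$.

\begin{Theorem}\label{invariance}
Let $A$ and $B$ be finite dimensional $k$-algebras.
\begin{enumerate}
\item Every standard derived equivalence $-\otimes^{\mathbb L}_AX$ induces
isomorphisms
$$\tr_X:HH_m^{(n)}(A)\lra HH_m^{(n)}(B)\qquad(m,n\geq0).$$
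They commute with $\mu_n$ and $\iota_n$, and
$\tr_X(f\cap\alpha)=f'\cap\tr_X(\alpha)$. In particular they identify the
modules $T_{n,*}$, and their transposes commute with $\zeta_n$ and identify the
modules $K_n^*$.
\item If in addition $A$ is symmetric, with form $s_A$, then
$s_B=s_A\circ\tr_X^{-1}$ is a symmetrising form of $B$. For these forms,
$\tr_X\circ\kappa_n=\kappa_n\circ\tr_X$, and the ring isomorphism $f\mapsto f'$
maps $K_n^*(A)$ onto $K_n^*(B)$.
\item If $(U,V)$ is a stable equivalence of Morita type, or a singular
equivalence of Morita type with level, then
$\tr_U:HH_m^{(n)}(A)\to HH_m^{(n)}(B)$ is an isomorphism for all $m\geq1$ and
$n\geq0$. It commutes with $\mu_n$ and $\iota_n$, and so identifies the spaces
$T_{n,m}$. Its transpose commutes with $\zeta_n$ and identifies the spaces
$K_n^m$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) By Proposition~\ref{rules}(2) and (\ref{euler}),
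$\tr_Y\tr_X=\tr_{X\otimes_BY}=\tr_A$ is the identity, and so is $\tr_X\tr_Y$.
The maps $\mu_n$ and $\iota_n$ are additive, so they commute with $\tr_X$ by
Proposition~\ref{rules}(1).

It remains to treat the cap product with $f\in HH^r(A)$. The morphisms
$\delta_Z=f\otimes Z-Z\otimes f'$ form a natural transformation $Z\to Z[r]$ on
the derived category of $A$-$B$-bimodules. It commutes with the shift up to
sign, and $\delta_X=0$. From (\ref{truncated}) we have a triangle
$$X_{<l}\lra X\lra U[l]\lra X_{<l}[1].$$
By naturality, $\delta_{U[l]}$ vanishes on $X$. It therefore factors through a
morphism $X_{<l}[1]\to U[l+r]$, whose source is a complex of projectives in
degrees at most $l$. If $r\geq1$, this morphism is zero, so $\delta_U=0$. Also
$\delta_{X_i}=0$ for $i<l$, because $X_i$ is projective. If $r=0$, we find that
$\delta_U$ factors through $X_{l-1}$, and for $i<l$ the map $\delta_{X_i}$
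factors through the projective bimodule $X_i$. So Proposition~\ref{rules}(5)
applies to every term of $X$, unless $r=m=0$.

If $r=m=0$, Theorem~\ref{construction}(5) reduces us to $n=0$. Then $\tr_X(a)$
is the alternating sum of the Hattori--Stallings traces of $a$ on the $X_i$. The
endomorphisms of the complex $X_B$ given by $fa$ and by $af'$ are homotopic.
Hence $\tr_X(fa)=f'\tr_X(a)$.

(2) The algebra $B$ is symmetric by \cite{Ri}. The symmetrising forms of a
symmetric algebra are exactly the generators of $HH_0^{\,*}$, the dual of
$HH_0$, as a module over the centre. So $s_B$ is symmetrising, by (1). For
$f\in HH^m(A)$ and $\alpha\in HH_m^{(n)}(A)$, the element $\alpha(f)$ of
$A_\natural=HH_0^{(n)}(A)$ is $f\cap\alpha$. Therefore (1) gives
$$s_B\big(\tr_X(\alpha)(f')\big)=s_A\big(\alpha(f)\big).$$
For $n=0$ this says $(f',\tr_X(x))=(f,x)$, which yields the statement on
$K_n^*$. For general $n$ it then says
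$(f',\kappa_n\tr_X(\alpha))=(f',\tr_X\kappa_n(\alpha))$.

(3) Apply Proposition~\ref{rules}(3) and (4) to the exact sequence
$$0\to\Omega_A^l\to P_{l-1}\to\dots\to P_0\to A\to0.$$
In positive degrees we obtain $\tr_V\tr_U=\tr_{\Omega^l_A}=(-1)^l$, and
likewise $\tr_U\tr_V=(-1)^l$. The remaining claims follow from
Proposition~\ref{rules}(1).
\end{proof}

\begin{Rem}
The proof shows that for symmetric algebras, $\tr_X$ on $HH_m$ is the inverse
transpose of Rickard's isomorphism on $HH^m$. Composing the identity
$\tr_X\kappa_n=\kappa_n\tr_X$ with $\iota_n$ gives
$\tr_X\kappa_n^{(m)}=\kappa_n^{(m)}\tr_X$. This recovers
\cite[Theorem 1]{Z2}.
\end{Rem}

\section{The higher ideals are strictly finer}
\label{examples}

In this section $k$ is not algebraic over ${\mathbb F}_p$, so that $k^\times$
has infinite rank. For a symmetric algebra, the transpose $\Delta$ of Connes'
operator makes $HH^*$ a Batalin--Vilkovisky algebra, up to signs depending only
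on the degree, and $\Delta$ determines the Gerstenhaber bracket (Tradler
\cite{Tr}).

\subsection{A family of symmetric algebras}

Fix $r\geq3$ and choose multiplicatively independent scalars $\theta_{ij}$ for
$1\leq i<j<r$. Extend them to an $r\times r$ matrix by the conditions
$\theta_{ii}=1$, $\theta_{ij}\theta_{ji}=1$ and $\prod_i\theta_{ij}=1$. For
$b\in\Z^r$ put $\theta_j(b)=\prod_i\theta_{ij}^{b_i}$. Then
$$\theta_j(b)=\prod_{i<r}\theta_{ij}^{\,b_i-b_r}\quad(j<r),\qquad
\theta_r(b)=\prod_{i<i'<r}\theta_{ii'}^{\,b_{i'}-b_i}.$$
So $\theta_j(b)=1$ if the $b_i$ with $i\neq j$ are all equal, and
$\theta_j(b)$ has infinite order otherwise.

Let $\ell$ and $h_1,\dots,h_r$ be positive integers such that
\begin{equation}\label{datum}
ph_j\mid\ell\ \mbox{ for all }j,\qquad \gcd(h_1+\dots+h_r,\ell)=1 .
\end{equation}
Put $N=\ell+1$ and $e_j=\ell/h_j$, and let
$$R=k\langle x_1,\dots,x_r\rangle/(x_j^N,\;x_ix_j-\theta_{ij}x_jx_i).$$
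Let $V$ be the algebra of $k$-valued functions on $\Z/\ell$, with primitive
idempotents $1_v$. Define $A=A(h)=R\otimes V$, with multiplication determined
by $1_vx_j=x_j1_{v+h_j}$. The quiver of $A$ has $\ell$ vertices and is
connected. The arrows $1_vx_j$ form $h_j$ cycles of length $e_j$, and each such
cycle $Z$ generates an algebra $\Gamma_Z\simeq\Gamma(e_j,N)$.

We grade $A$ by $\Z^r$, giving $x_j$ the $j$-th unit vector $\varepsilon_j$ as
its \emph{weight}. Closed paths have their weights in the lattice
$$L=\{b\in\Z^r\;|\;\textstyle\sum_jh_jb_j\equiv0\bmod\ell\}.$$
It contains $d=(\ell,\dots,\ell)$, and $\theta_j(d)=1$ for all $j$. Hence the
sum of the coefficients of the monomials $1_vx^d$ is a symmetrising form of $A$.
It pairs cohomology of weight $b$ with homology of weight $d-b$.

The vectors $\gamma_j=e_j\varepsilon_j$ are primitive in $L$. Since $p\mid e_j$,
we have $(\gamma_i-\gamma_j)/p\in L$. So all $\gamma_j$ have the same non-zero
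class $\bar\gamma\in L/pL$. The class of $d=\sum h_j\gamma_j$ is
$(\sum h_j)\bar\gamma$.

Let $W$ be any $k\Z^r$-module, with $\varepsilon_j$ acting by $\sigma_j$. Make
$R\otimes W$ a graded $R$-bimodule by the obvious left action and the right
action $(y\otimes w)x_j=yx_j\otimes\sigma_jw$. For $W=V$ and
$\sigma_j1_v=1_{v+h_j}$ this bimodule is $A$.

\begin{Lemma}\label{koszul}
The weight $b$ part of $HH^*(R,R\otimes W)$ is computed, naturally in $W$, by
the total complex of an $r$-fold complex. With $\tau_j=\theta_j(b)\sigma_j$, its
shape in direction $j$ is
\begin{itemize}
\item zero, if $b_j>\ell$;
\item a single term $W$ in degree $0$, if $b_j=\ell$;
\item $1-\tau_j:W\to W$ in degrees $2i,2i+1$, if $0\leq b_j+iN<\ell$ with
$i\geq0$;
\item $1+\tau_j+\dots+\tau_j^\ell:W\to W$ in degrees $2i+1,2i+2$, if
$b_j+iN=-1$ with $i\geq0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $R_0=\bigotimes_jk[x_j]/(x_j^N)$. Choose a bicharacter $\chi$ of $\Z^r$ with
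$\chi(\varepsilon_i,\varepsilon_j)/\chi(\varepsilon_j,\varepsilon_i)=\theta_{ij}$.
Then $R$ is $R_0$ with the product $\chi(|y|,|y'|)yy'$, where $|y|$ is the
weight of $y$. Twisting graded bimodules in the same way is exact and preserves
free bimodules. So the tensor product $P$ of the periodic resolutions of the
algebras $k[x_j]/(x_j^N)$ twists to a free resolution of $R$.

A linear map $c:P\to R\otimes W$ of weight $b$ is $R$-bilinear if and only if
$w\mapsto\chi(|w|,b)^{-1}c(w)$ is $R_0$-bilinear as a map to $R_0\otimes W$,
with each $\sigma_j$ replaced by $\tau_j$. This rescaling commutes with the
differentials. In direction $j$, the generators of $P$ in degrees $2i$ and
$2i+1$ have weights $iN$ and $iN+1$. The differentials on cochains are
alternately $x_j(1-\tau_j)$ and $x_j^\ell(1+\tau_j+\dots+\tau_j^\ell)$. Taking
the part of weight $b$ gives the list.
\end{proof}

Let $\Lambda=H^*(L,k)$, the exterior algebra on $\Lambda^1=\Hom(L,k)$. Let
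$J=J(h)$ be the set of triples $a=(j,Z,c)$, where $Z$ is a cycle of
$x_j$-arrows and $c\geq1$ is not divisible by $N$. Put
$i(a)=\lfloor ce_j/N\rfloor$. Then $i(a)=0$ if and only if $c\leq h_j$. In that
case let $z_a\in HH_0(A)$ be the class of $1_vx_j^{ce_j}$, for a vertex $v$ of
$Z$.

\begin{Lemma}\label{structure}
The weight $0$ part of $HH^*(A)$ is $\Lambda$, and
$$HH^*(A)=\bigoplus_t\Lambda u_t\;\oplus\;I,\qquad
I=I_0\oplus\bigoplus_{a\in J}\Lambda y_a,$$
where $t$ runs through the integers $t\geq0$ with $t\not\equiv-1\bmod N$. The
summands have the following properties.
\begin{enumerate}
\item The class $u_t$ has weight $-td$ and degree $2r\lceil t\ell/N\rceil$. It
generates a free $\Lambda$-module, and $u_0=1$. The product $u_tu_{t'}$ is zero
or a scalar multiple of $u_{t+t'}$, with a scalar which does not depend on $h$.
\item $I_0$ is the span of the central elements $1_vx^d$, and
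$\Lambda^1I_0=0$.
\item For $a=(j,Z,c)$, the class $y_a$ has weight $d-c\gamma_j$ and degree
$2i(a)$. Its annihilator in $\Lambda$ is generated by the
$\lambda\in\Lambda^1$ with $\lambda(\bar\gamma)=0$. The $y_a$ of degree $0$ are
dual to the $z_a$.
\item $I^2=0$, and $u_tI=0$ for $t>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
As $V$ is separable, we may compute with Hochschild chains and cochains relative
to $V$. Restriction to $R\subseteq A$ identifies the algebra of relative
cochains with the algebra of cochains $R^{\otimes m}\to A$ whose weights lie in
$L$. Hence $HH^*(A)=\bigoplus_{b\in L}HH^*(R,R\otimes V)_b$ as a ring.

We first determine the weights which occur. The complex of Lemma~\ref{koszul} is
acyclic as soon as one of its two-term factors is bijective. If $\theta_j(b)$
has infinite order, both possible differentials in direction $j$ are bijective,
since they divide the non-zero scalar $1-\tau_j^{N\ell}$. If $\theta_j(b)=1$,
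put $\Sigma=1+\sigma_j+\dots+\sigma_j^{e_j-1}$. Then $\Sigma^2=e_j\Sigma=0$, so
$1+\sigma_j+\dots+\sigma_j^\ell=1+h_j\Sigma$ is bijective. A weight $b$ with
non-zero cohomology therefore has all $b_j\leq\ell$. Moreover, whenever
$b_j<\ell$, the other coordinates are all equal and $b_j\not\equiv-1\bmod N$.

If no coordinate is less than $\ell$, then $b=d$. This weight contributes $I_0$,
in degree $0$ only, which proves (2). If exactly one coordinate is less than
$\ell$, then $b=d-c\gamma_j$ with $c\geq1$ and $N\nmid c$. If two coordinates
are less than $\ell$, then all coordinates are equal, because $r\geq3$. By
(\ref{datum}) we then have $b=-td$, with $t$ as in the statement.

(1) Let $i_t=\lceil t\ell/N\rceil$. In weight $-td$ the complex of
Lemma~\ref{koszul} is the Koszul complex of the operators $1-\sigma_j$, shifted
by $2ri_t$. This gives an isomorphism of $\delta$-functors in $W$,
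$$HH^{*+2ri_t}(R,R\otimes W)_{-td}\simeq H^*(\Z^r,W).$$
Let $u_t\in HH^{2ri_t}(R)$ correspond to $1\in H^0(\Z^r,k)$. The functor
$W\mapsto R\otimes W$ is exact and monoidal. So it induces maps
$H^*(\Z^r,W)\to HH^*(R,R\otimes W)_0$, compatible with cup products.
Multiplying by $u_t$, we obtain a morphism of universal $\delta$-functors
$$H^*(\Z^r,W)\lra HH^{*+2ri_t}(R,R\otimes W)_{-td}.$$
It is bijective in degree $0$, hence in all degrees. By Shapiro's lemma
$H^*(\Z^r,V)=\Lambda$. So the weight $0$ part of $HH^*(A)$ is $\Lambda$, and the
weight $-td$ part is free on the image of $u_t$.

The products $u_tu_{t'}$ can be computed in $HH^*(R)$, which does not involve
$h$. If $t+t'\equiv-1\bmod N$, the relevant weight space of $HH^*(R)$ is zero,
because $N=1$ in $k$. Otherwise it lies in the degrees from $2ri_{t+t'}$ to
$2ri_{t+t'}+r$. Its only non-zero component in a degree divisible by $2r$ is
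then $ku_{t+t'}$. This proves (1).

The construction also shows what $\Lambda^1$ is. With a suitable choice of sign,
$\lambda\in\Lambda^1$ is the class of a derivation which multiplies each arrow
by a scalar, and the scalars along a closed path of weight $b$ add up to
$\lambda(b)$.

(3) A relative Hochschild chain of weight $c\gamma_j$ involves only
$x_j$-arrows. Hence
\begin{equation}\label{axis}
HH_*(A)_{c\gamma_j}=\bigoplus_ZHH_*(\Gamma_Z)_{ce_j}.
\end{equation}
The derivation attached to $\lambda$ preserves $\Gamma_Z$. There it is
cohomologous to $\lambda(\bar\gamma)E$, where $E$ is a derivation whose scalars
along $Z$ add up to $1$. The algebra $\Gamma_Z$ is symmetric, since
$N\equiv1\bmod e_j$. The argument for (1) applies to $\Gamma_Z$, with one
variable and with $\Z/e_j$ in place of $\Z/\ell$. It shows that the weight
$\ell-ce_j$ part of $HH^*(\Gamma_Z)$ has a basis $y,Ey$, with $y$ of degree
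$2i(a)$. This space is dual to the summand indexed by $Z$ in (\ref{axis}).
Dualising (\ref{axis}) and normalising the generators of degree $0$ gives (3).

(4) The weight of a product of two homogeneous elements of $I$ has a coordinate
$2\ell$, as $r\geq3$. So $I^2=0$. Let $t>0$. The weight $(1-t)d-c\gamma_j$ of
$u_ty_a$ does not occur in $HH^*(A)$. The space $u_tI_0$ has weight $-(t-1)d$
and degree $2ri_t$. If $N\mid t$, this weight does not occur. Otherwise
$i_{t-1}=i_t-1$, and the cohomology in this weight ends in degree $2ri_t-r$.
\end{proof}

\subsection{Comparing two members of the family}

On the triples with $i(a)=0$ there is a partially defined map
$(j,Z,c)\mapsto(j,Z,pc)$, defined when $pc\leq h_j$. We call it the power map of
$J$.

\begin{Lemma}\label{compare}
Let $h$ and $h'$ satisfy (\ref{datum}), for the same $r$ and $\ell$, and let
$\sum h_j=\sum h'_j$. Suppose that there is a bijection $J(h)\to J(h')$ which
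preserves $i(a)$ and the power map. Then there is a graded algebra isomorphism
$\Phi:HH^*(A(h))\to HH^*(A(h'))$ which, together with its inverse transpose on
homology, commutes with K\"ulshammer's $\zeta_n$ and with all $\kappa_n^{(m)}$.
If the bijection also preserves $c$ modulo $p$, then $\Phi$ commutes with
$\Delta$.
\end{Lemma}

\begin{proof}
Choose an isomorphism $L/pL\simeq L'/pL'$ which sends $\bar\gamma$ to
$\bar\gamma'$. It identifies $\Lambda$ with $\Lambda'$. Let $\Phi$ be the
$\Lambda$-linear map which fixes the $u_t$ and the $1_vx^d$ and which maps the
$y_a$ according to the bijection. By Lemma~\ref{structure} it is an algebra
isomorphism. Since $\kappa_n^{(m)}$ is adjoint to the cup power, it is preserved.

The basis of $HH_0(A)$ dual to the central elements $1_vx^d$, $1$ and $y_a$
consists of the classes $1_v$, $1_0x^d$ and $z_a$. The $p$-th power fixes each
$1_v$ and annihilates $1_0x^d$. It acts on the $z_a$ by the power map of $J$,
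and by zero where that map is undefined. So the $p$-th power on $HH_0$ is
preserved, and with it $\zeta_n$.

The operator $\Delta$ preserves weights and lowers the degree by one. It
therefore annihilates $u_t$, $y_a$ and $I_0$, each of which lies in the lowest
degree of its weight space. By the Cartan homotopy formula
\cite[Section 4.1]{Lo}, the graded commutator of Connes' operator and the cap
product with a derivation is, up to sign, the action of that derivation on
homology. The derivation attached to $\lambda\in\Lambda^1$ acts on homology of
weight $d-b$ as the scalar $\lambda(d-b)$. Transposing, we get for $y$ of weight
$b$
$$\Delta(\lambda y)=\pm\lambda(d-b)\,y\pm\lambda\,\Delta(y),$$
with signs depending only on the degree of $y$. These formulas determine
$\Delta$. For the generators $u_t$, $y_a$ and $1_vx^d$, the class of $d-b$ in
$L/pL$ is $(t+1)(\sum h_j)\bar\gamma$, $c\bar\gamma$ and $0$ respectively. Under
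the last hypothesis these classes are preserved, so $\Phi\Delta=\Delta\Phi$.
\end{proof}

\begin{Theorem}\label{finer}
Let $k$ be a perfect field of characteristic $p>0$ which is not algebraic over
${\mathbb F}_p$. There are indecomposable symmetric $k$-algebras $A$ and $A'$
with the following properties.
\begin{enumerate}
\item They have the same dimension, the same number of simple modules and the
same Cartan determinant.
\item There is an isomorphism $HH^*(A)\simeq HH^*(A')$ of Batalin--Vilkovisky
algebras which is compatible with K\"ulshammer's maps $\zeta_n$, and hence with
his ideals, and with all the maps $\kappa_n^{(m)}$.
\item $\dim K_n^m(A)\neq\dim K_n^m(A')$ for some $m,n\geq1$.
\end{enumerate}
In particular, $A$ and $A'$ are neither derived equivalent nor stably equivalent
of Morita type.
\end{Theorem}

\begin{proof}
Consider the following homogeneous linear equations in unknowns $\nu(w)$, where
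$w\in\{p,2p,\dots,Dp\}$:
\begin{gather}
\sum_w\nu(w)=0,\qquad\sum_w\nu(w)w=0,\label{eqA}\\
\sum_w\nu(w)\,w\cdot\#\{c\;|\;1\leq c\leq w/p^u,\ c\equiv\bar c\bmod p\}=0
\quad(u\geq0,\ 0<\bar c<p).\label{eqB}
\end{gather}
At most $2+(p-1)(2+\log_pD)$ of them are non-trivial. So for large $D$ there is
a non-zero integral solution $\nu$. The case $u=0$ of (\ref{eqB}) says
$\sum\nu(w)w^2=0$.

Put $\ell=p\cdot(Dp)!$. Let the sequence $h$ contain each $w$ with multiplicity
$\max(\nu(w),0)$, and let $h'$ contain it with multiplicity $\max(-\nu(w),0)$.
By (\ref{eqA}) the two sequences have the same length and the same sum. Append
to both the same entries $1$ and $2$, in such numbers that the length $r$ is at
least $3$ and that $r\equiv\sum h_j\equiv1\bmod\ell$. Then (\ref{datum}) holds.
Put $A=A(h)$ and $A'=A(h')$.

(1) Both algebras have dimension $\ell N^r$ and $\ell$ simple modules. The
Cartan matrix of $A$ is the product of the integer matrices
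$1+\sigma_j+\dots+\sigma_j^\ell$. The $j$-th factor consists of $h_j$ diagonal
blocks, each of determinant $1+h_je_j=N$. So the Cartan determinant is
$N^{\sum h_j}$.

(2) We construct the bijection required in Lemma~\ref{compare}. On the triples
coming from the appended entries we take the identity. For all other $j$ we have
$p\mid h_j$. For given $j$, $Z$ and $i$, the $c$ with $iN<ce_j<(i+1)N$ are $h_j$
consecutive integers. So each residue modulo $p$ is taken by exactly $h_j^2/p$
triples with this $j$ and with $i(a)=i$. As $\sum\nu(w)w^2=0$, the bijection
exists for every $i\geq1$.

The triples with $i(a)=0$ fall into chains
$(j,Z,c),(j,Z,pc),(j,Z,p^2c),\dots$ with $p\nmid c$. Such a chain has more than
$u$ members if and only if $c\leq h_j/p^u$. By (\ref{eqB}), the sets $J(h)$ and
$J(h')$ contain equally many chains of each length and each initial residue.
Matching these chains completes the bijection.

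(3) Let $q=p^n$ be the largest power of $p$ with $q\leq\ell$. Then $n\geq1$ and
$1\leq\ell/q<p$. Let $w_0$ be the largest $w$ with $\nu(w)\neq0$, and put
$e_0=\ell/w_0$. Since $r$ and $\ell$ are coprime, there is $i\geq1$ with
$$i\equiv e_0-1\bmod\ell,\qquad i\equiv-1\bmod r .$$
Put $m=2i$. The residue of $m$ modulo $2r$ is $2r-2>r$, so the summands
$\Lambda u_t$ vanish in degree $m$.

Let $A_j=\prod_Z\Gamma_Z$ be the subalgebra of $A$ generated by $V$ and $x_j$.
By Lemma~\ref{structure} and (\ref{axis}), we have
$HH_m(A)=\bigoplus_jHH_m(A_j)$, and each $HH_m(\Gamma_Z)$ has dimension $h_j$.
The inclusions and projections of this decomposition are induced by the algebra
homomorphisms $A_j\to A\to A_j$, where the second one annihilates the other
variables. They preserve $T_{n,m}$, by Proposition~\ref{rules}(1). Moreover, the
formula in Theorem~\ref{construction}(2) is compatible with products of
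algebras. Hence $T_{n,m}(A)=\bigoplus_{j,Z}T_{n,m}(\Gamma_Z)$. Since
$N\equiv1\bmod e_j$, Lemma~\ref{nakayama} gives
$$\dim K_n^m(A)=\sum_jh_j\cdot
\#\{\rho\;|\;1\leq\rho\leq\ell/q,\ \rho\equiv1-e_0\bmod e_j\}.$$
The same formula holds for $A'$. In the difference of the two sums, only the
values $e=\ell/w$ with $\nu(w)\neq0$ remain. They are multiples of $p$, and
$e\geq e_0$. For $e=e_0$ the only $\rho$ which is counted is $1$. For $e>e_0$
the least positive solution of the congruence is $e-e_0+1>p$, so no $\rho$ is
counted. Therefore
$$\dim K_n^m(A)-\dim K_n^m(A')=\nu(w_0)w_0\neq0.$$
The last assertion follows from Theorem~\ref{invariance}.
\end{proof}

\begin{Rem}
\begin{enumerate}
\item Much smaller examples exist if one does not ask for compatibility with
$\Delta$. Let $p\geq7$, $\ell=20p$, $h=(1,4,4)$ and $h'=(2,2,5)$. Both sequences
have sum $9$ and sum of squares $33$, and the power map of $J$ is nowhere
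defined. So the first part of Lemma~\ref{compare} applies, and the invariants of
\cite{Z1,Z2} agree. The proof of (3) applies as well, and gives spaces $K_n^m$
whose dimensions differ by $5$.
\item Theorem~\ref{finer} does not say that $A$ and $A'$ agree in every other
known invariant. We have not compared their Cartan matrices beyond the
determinant, their restricted Lie structures, or their ideals in the sense of
\cite{VZ}.
\end{enumerate}
\end{Rem}

\end{document}
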